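# A direct proof of the existence of minimizing measures on condensers with infinitely many plates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zorii proved that, for a consistent kernel on a locally compact space, the minimal energy problem on a condenser with countably many, possibly noncompact, plates has a nonempty compact set of solutions. We give a short proof of a stronger statement: under weaker hypotheses, every sublevel set of the problem is compact. The key point is that mass cannot escape to infinity. Escaping pieces would be almost orthogonal, so a sum of $n$ of them would have mass of order $n$ but norm $O(\sqrt n)$.

## 1. The theorem

### Kernels

Let $X$ be a locally compact Hausdorff space. Radon measures on $X$ carry the vague topology, that of pointwise convergence on the space $C_c(X)$ of compactly supported continuous functions. We write $\nu(f)=\int f\,d\nu$.

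Let $\kappa:X\times X\to(-\infty,\infty]$ be a symmetric, lower semicontinuous, positive definite kernel, with $\kappa\ge0$ unless $X$ is compact. The signed measures of finite energy form a vector space $\mathcal E$ with semi-inner product and seminorm
$$\kappa(\nu,\sigma)=\iint\kappa\,d\nu\,d\sigma,\qquad \|\nu\|=\kappa(\nu,\nu)^{1/2}.$$
A measure lies in $\mathcal E$ exactly when its positive and negative parts do [F1]. Let $\mathcal E^+$ be the cone of positive measures in $\mathcal E$. Let $\mathcal E_c^+(E)$ consist of those whose support is a compact subset of $E$.

The kernel is *consistent* if the following holds.

> **(C)** If a norm-bounded net $(\nu_s)$ in $\mathcal E^+$ converges vaguely to $\nu$, then it converges weakly: $\kappa(\nu_s,\sigma)\to\kappa(\nu,\sigma)$ for all $\sigma\in\mathcal E$.

Here $\nu\in\mathcal E^+$ automatically, because energy is vaguely lower semicontinuous on positive measures. Property (C) is (C$_2$) of [Z1], one of the two equivalent definitions of consistency given there. That paper uses both; we need only this one.

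The interior capacity $C(E)$ is defined by
$$1/C(E)=\inf\{\|\nu\|^2:\nu\in\mathcal E_c^+(E),\ \nu(X)=1\}.$$
*Nearly everywhere* (n.e.) means outside a set of interior capacity zero.

### Condensers

Let $I=I^+\sqcup I^-$ be countable. A *condenser* is a family $\mathbf A=(A_i)_{i\in I}$ of nonempty closed sets, called plates, such that each compact set meets only finitely many plates and the two sets $A^\pm=\bigcup_{i\in I^\pm}A_i$ are disjoint.

Let $\mathfrak M(\mathbf A)$ be the set of families $\mu=(\mu^i)_{i\in I}$, where $\mu^i$ is a positive Radon measure supported by $A_i$. It carries the product of the vague topologies, called the $\mathbf A$-vague topology, which is Hausdorff. Put
$$\mu^\pm=\sum_{i\in I^\pm}\mu^i,\qquad R\mu=\mu^+-\mu^-.$$
The maps $\mu\mapsto\mu^\pm$ are vaguely continuous, because the support of a test function meets only finitely many plates. Since $A^+\cap A^-=\varnothing$, we have $R\mu\in\mathcal E$ exactly when $\mu^\pm\in\mathcal E^+$.

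Fix numbers $a_i>0$ and continuous functions $g_i:X\to(0,\infty)$. The admissible class and the minimal norm are
$$Q=\{\mu\in\mathfrak M(\mathbf A):R\mu\in\mathcal E,\ \mu^i(g_i)=a_i\text{ for all }i\},\qquad w=\inf_{\mu\in Q}\|R\mu\|.$$
Let $\mathfrak S=\{\mu\in Q:\|R\mu\|=w\}$ be the set of minimizers.

Throughout, we make the standing assumptions of [Z1]:

* **(S1)** The kernel $\kappa$ is consistent.
* **(S2)** Either $I^-=\varnothing$, or both $m:=\sum_i a_i/\inf_{A_i}g_i<\infty$ and $\sup_{A^+\times A^-}\kappa<\infty$.
* **(S3)** The capacity $1/w^2$ of the condenser is positive, that is, $Q\neq\varnothing$.

**Theorem A** (Zorii [Z1, Theorem 5.1]). *Suppose that for every $i\in I$:*

* *(a) $A_i$ is compact or $C(A_i)<\infty$;*
* *(b) $g_i$ is bounded on $A_i$, or $g_i^{r_i}\le\int\kappa(\cdot,y)\,d\omega_i(y)$ n.e. on $A_i$ for some $r_i\in(1,\infty)$ and $\omega_i\in\mathcal E$.*

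*Then $\mathfrak S$ is nonempty and $\mathbf A$-vaguely compact.*

## 2. Previous work and what is new

For finitely many compact plates and a kernel continuous on $A^+\times A^-$, existence follows from vague compactness and lower semicontinuity (Ohtsuka [O, Theorem 2.30]). For the general case, Zorii [Z1] builds on Fuglede's theory [F1] in four stages:

1. She proves that condenser capacity is continuous under exhaustion, which gives minimizing nets with compactly supported components.
2. She proves a strong completeness theorem.
3. She studies "extremal measures", the simultaneous strong and vague limits of minimizing nets. Their compactness comes from an iterated-limit argument.
4. She excludes loss of mass. This uses the interior equilibrium measures of the sets $A_i\setminus K$, their potentials, their strong convergence as the compact set $K$ grows, and Hölder's inequality.

The later treatments I know, which add external fields [Z2, Z3], also rely on strong Cauchy nets and equilibrium measures. This comparison with later work is from memory, as I could not search the literature.

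We show that the elementary compactness method works in full generality, and we obtain the following stronger result.

**Theorem B.** *Suppose that for each noncompact plate $A_i$ there is $L_i<\infty$ such that*
$$\nu(g_i)\le L_i\|\nu\|\qquad\text{for all }\nu\in\mathcal E_c^+(A_i).\tag{$*$}$$
*Then every sublevel set $Q_t=\{\mu\in Q:\|R\mu\|\le t\}$, $0\le t<\infty$, is $\mathbf A$-vaguely compact. In particular, $\mathfrak S$ is nonempty and $\mathbf A$-vaguely compact.*

Our proof of Theorems A and B uses no exhaustion theorem, Cauchy nets, completeness, extremal measures or equilibrium measures. Beyond the definitions and basic facts of Section 1, it needs only Cauchy–Schwarz, Tychonoff's theorem and textbook properties of Radon measures.

Some ingredients are borrowed. The estimate in Lemma 1, and the application of (C) to the two signs separately, come from [Z1, §6] and are proved again here. The selection of almost orthogonal vectors in Lemma 2 is the classical device behind the Banach–Saks theorem in Hilbert space. The best constant in $(*)$ is an instance of Fuglede's energy capacity of a function; he also related such capacities to vague continuity of integrals [F2]. What is new here is to derive conservation of mass directly from $(*)$ by almost orthogonality. This works on whole energy balls, so minimizing nets need no separate study.

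## 3. Proofs of Theorems A and B

When $\kappa\ge0$, the inequality $0\le\tau\le\nu$ implies $\|\tau\|\le\|\nu\|$. We use this freely.

We first relax the constraints. Put
$$P=\{\mu\in\mathfrak M(\mathbf A):\mu^i(g_i)\le a_i\text{ for all }i\},\qquad P_t=\{\mu\in P:R\mu\in\mathcal E,\ \|R\mu\|\le t\}.$$

**Lemma 1.** *The set $P_t$ is compact, and $\|\mu^+\|$ and $\|\mu^-\|$ are bounded on it.*

*Proof.* The positive measures $\nu$ supported by $A_i$ with $\nu(g_i)\le a_i$ form a vaguely closed set, since $\nu\mapsto\nu(g_i)$ is lower semicontinuous. This set is vaguely bounded, since $|\nu(\varphi)|\le a_i\max(|\varphi|/g_i)$ for $\varphi\in C_c(X)$. Hence it is compact, and $P$ is compact by Tychonoff's theorem.

By (S2), $\kappa(\mu^+,\mu^-)\le b$ on $P$, where $b=0$ if $I^-=\varnothing$ and $b=m^2\max(0,\sup_{A^+\times A^-}\kappa)$ otherwise. So on $P_t$,
$$\|\mu^+\|^2+\|\mu^-\|^2=\|R\mu\|^2+2\kappa(\mu^+,\mu^-)\le t^2+2b.$$

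Let a net $(\mu_s)$ in $P_t$ converge to $\mu\in P$. Applying (C) to the bounded nets $\mu_s^\pm\to\mu^\pm$, we get $R\mu\in\mathcal E$ and $R\mu_s\to R\mu$ weakly. Therefore
$$\|R\mu\|^2=\lim_s\kappa(R\mu_s,R\mu)\le t\,\|R\mu\|.$$
Thus $\mu\in P_t$, and $P_t$ is closed in $P$. ∎

**Lemma 2.** *Let $\kappa\ge0$, let $A\subset X$ be closed, and let $g:X\to(0,\infty)$ be continuous. Suppose that $\nu(g)\le L\|\nu\|$ for all $\nu\in\mathcal E_c^+(A)$. Then $\nu\mapsto\nu(g)$ is finite and vaguely continuous on each ball*
$$B=\{\nu\in\mathcal E^+:\operatorname{supp}\nu\subset A,\ \|\nu\|\le M\}.$$

*Proof.* Fix $\varepsilon>0$. We claim that some compact $K\subset X$ satisfies
$$\int_{X\setminus K}g\,d\nu\le\varepsilon\qquad\text{for all }\nu\in B.\tag{1}$$

Suppose not. For each compact $K$, take a measure violating (1) and restrict it to a sufficiently large compact subset of $X\setminus K$. By inner regularity, this gives
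$$\tau_K\in\mathcal E_c^+(A\setminus K),\qquad\|\tau_K\|\le M,\qquad\tau_K(g)>\varepsilon.$$
Direct the compact sets by inclusion. Then $\tau_K\to0$ vaguely, since $\tau_K(\varphi)=0$ once $K\supset\operatorname{supp}\varphi$. By (C), $\kappa(\sigma,\tau_K)\to0$ for each $\sigma\in\mathcal E$.

Set $\sigma_0=0$ and $\sigma_{n+1}=\sigma_n+\tau_{K_n}$, choosing $K_n$ so that $2\kappa(\sigma_n,\tau_{K_n})\le1$. Each step increases the integral of $g$ by at least $\varepsilon$ and the squared norm by at most $M^2+1$. Since $\sigma_n\in\mathcal E_c^+(A)$,
$$n\varepsilon\le\sigma_n(g)\le L\|\sigma_n\|\le L\sqrt{n(M^2+1)}.$$
This is false for large $n$, which proves the claim.

Take $K$ as in (1) and $\varphi\in C_c(X)$ with $1_K\le\varphi\le1$. Then $0\le\nu(g)-\nu(\varphi g)\le\varepsilon$ on $B$. So $\nu\mapsto\nu(g)$ is a uniform limit on $B$ of the vaguely continuous functions $\nu\mapsto\nu(\varphi g)$. ∎

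**Proof of Theorem B.** We check that each map $\mu\mapsto\mu^i(g_i)$ is continuous on $P_t$.

If $A_i$ is compact, then $g_i$ agrees on $A_i$ with a function in $C_c(X)$, and continuity is immediate. Otherwise $X$ is noncompact, so $\kappa\ge0$. Then $\|\mu^i\|\le\max(\|\mu^+\|,\|\mu^-\|)$ is bounded on $P_t$ by Lemma 1, and Lemma 2 applies.

Hence $Q_t=\{\mu\in P_t:\mu^i(g_i)=a_i\text{ for all }i\}$ is closed in $P_t$, and so is compact. By (S3), $w<\infty$, and
$$\mathfrak S=\bigcap_{t>w}Q_t$$
is an intersection of nested nonempty compact sets. It is therefore nonempty and compact. ∎

**Proof of Theorem A.** We verify $(*)$ for a noncompact plate $A_i$. In this case $\kappa\ge0$ and $C(A_i)<\infty$. Let $\nu\in\mathcal E_c^+(A_i)$. The definition of capacity gives
$$\nu(X)\le C(A_i)^{1/2}\|\nu\|,$$
which proves $(*)$ if $g_i$ is bounded on $A_i$.

Otherwise we use the inequality in (b). The potentials of $\omega_i^\pm$ are lower semicontinuous and $\nu$-integrable. Moreover, $\nu$ vanishes on every Borel set $N$ with $C(N)=0$: if not, its restriction to some compact subset of $N$ would be a nonzero element of $\mathcal E_c^+(N)$. So the inequality in (b) holds $\nu$-almost everywhere. Since $g_i\le1+g_i^{r_i}$,
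$$\nu(g_i)\le\nu(X)+\kappa(\omega_i,\nu)\le\bigl(C(A_i)^{1/2}+\|\omega_i\|\bigr)\|\nu\|.$$
Thus $(*)$ holds, and Theorem B applies. ∎

## 4. Complements

The proof of the main theorem is complete. This section recovers the accompanying uniqueness and continuity results of [Z1] and compares the hypotheses.

### Uniqueness

Let $\lambda\in\mathfrak S$ and $\mu\in Q$. Since $(\lambda+\mu)/2\in Q$, the parallelogram identity gives
$$\|R\mu-R\lambda\|^2\le2\bigl(\|R\mu\|^2-w^2\bigr).\tag{2}$$
So any two minimizers are at distance zero. They coincide if $\kappa$ is strictly positive definite and the plates are pairwise disjoint.

### Continuity under exhaustion

Direct the condensers $\mathbf K=(K_i)$, with $K_i\subset A_i$ compact, by componentwise inclusion. The following contains [Z1, Theorem 5.2].

**Corollary.** *Under the hypotheses of Theorem B, minimizers $\lambda_{\mathbf K}$ for $\mathbf K$ exist for all sufficiently large $\mathbf K$. However they are chosen, the net $(\lambda_{\mathbf K})$ has $\mathbf A$-vague cluster points, and all of them lie in $\mathfrak S$. Moreover, $\|R\lambda_{\mathbf K}-R\lambda\|\to0$ for every $\lambda\in\mathfrak S$.*

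*Proof.* The minimal norm $w(\mathbf K)$ for $\mathbf K$ is at least $w$ and is nonincreasing in $\mathbf K$. We first show that $w(\mathbf K)\to w$.

Fix $\lambda\in\mathfrak S$. For each $i$, choose compact sets $K_{i,1}\subset K_{i,2}\subset\dots\subset A_i$ such that
$$a_i/2\le a_{i,n}:=\int_{K_{i,n}}g_i\,d\lambda^i\longrightarrow a_i.$$
Put $f_{i,n}=(a_i/a_{i,n})1_{K_{i,n}}$. Then $0\le f_{i,n}\le2$, and $f_{i,n}\to1$ $\lambda^i$-almost everywhere because $g_i>0$. Also
$$\sum_{i,j}\iint|\kappa|\,d\lambda^i\,d\lambda^j<\infty,$$
because $\lambda^++\lambda^-\in\mathcal E^+$, and either $\kappa\ge0$, or $X$ is compact and $\kappa$ is bounded below. Hence $\mu_n=(f_{i,n}\lambda^i)_i$ has finite energy and is admissible for the condenser $(K_{i,n})_i$.

Write $\alpha_i=\pm1$ for $i\in I^\pm$. Dominated convergence gives
$$\|R\mu_n\|^2=\sum_{i,j}\alpha_i\alpha_j\iint f_{i,n}(x)f_{j,n}(y)\,\kappa(x,y)\,d\lambda^i(x)\,d\lambda^j(y)\longrightarrow w^2.$$
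Thus $w(\mathbf K)\to w$.

In particular, all sufficiently large $\mathbf K$ satisfy (S3). They inherit (S2) from $\mathbf A$, so $\lambda_{\mathbf K}$ exists by Theorem B. For each $t>w$, the net $(\lambda_{\mathbf K})$ eventually lies in the compact set $Q_t$. It therefore has cluster points, and all of them lie in $\bigcap_{t>w}Q_t=\mathfrak S$. The last assertion follows from (2). ∎

### Condition $(*)$ is strictly weaker than (a) and (b)

The proof of Theorem A also allows $r_i=1$, and $(*)$ can hold on plates of infinite capacity. For example, take the Newtonian kernel in $\mathbb R^3$ and $g_i(x)=\min(1,|x|^{-1})$. This function is the potential of the uniform probability measure on the unit sphere, which has norm $1$. By Cauchy–Schwarz, $(*)$ holds with $L_i=1$ on every closed set, including a half-space.

For a single plate and a strictly positive definite kernel, $(*)$ is also necessary for a minimizer to exist. If it fails, rescaling gives admissible measures with norms tending to $0$. Then $w=0$, which no nonzero measure attains.

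## References

[F1] B. Fuglede, *On the theory of potentials in locally compact spaces*, Acta Math. 103 (1960), 139–215.

[F2] B. Fuglede, *Capacity as a sublinear functional generalizing an integral*, Mat.-Fys. Medd. Danske Vid. Selsk. 38, no. 7 (1971).

[O] M. Ohtsuka, *On potentials in locally compact spaces*, J. Sci. Hiroshima Univ. Ser. A-I 25 (1961), 135–352.

[Z1] N. Zorii, *Minimizing measures on condensers of infinitely many plates*, arXiv preprint, January 2010.

[Z2] N. Zorii, *Equilibrium problems for infinite dimensional vector potentials with external fields*, Potential Anal. 38 (2013).

[Z3] N. Zorii, *Minimum energy problems with external fields on locally compact spaces*, Constr. Approx. 59 (2024).

References [F2], [Z2] and [Z3] are cited from memory and for attribution only. No proof above depends on them.
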